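\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\g}{\mathfrak g}
\newcommand{\I}{\mathcal I}
\newcommand{\X}{\mathcal X}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On thin parts of locally symmetric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We combine the Zassenhaus commutator estimate with a curvature comparison for convex functions to find the optimal exponent in the effective Kazhdan--Margulis theorem for real semisimple Lie groups.
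\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nontrivial connected semisimple Lie group with trivial center and no compact factor, and let $K$ be a maximal compact subgroup. A \textit{locally symmetric orbifold} is a quotient $K\backslash G/\Gamma$ by a discrete subgroup $\Gamma$. The Killing form and the choice of $K$ determine a Euclidean norm on the Lie algebra $\g$. The \textit{discreteness radius} of $\Gamma$ is the positive number
\[
\I(\Gamma):=\min\bigl(1,\ \inf\{|X| : 0\neq X\in\g,\ \exp X\in\Gamma\}\bigr),
\]
and the \textit{$\epsilon$--thin part} of $G/\Gamma$ is
\[
(G/\Gamma)_{<\epsilon}:=\{g\Gamma : \I(g\Gamma g^{-1})<\epsilon\}.
\]
This set is $K$--invariant, so it descends to the orbifold.

Kazhdan and Margulis \cite{KM} proved that there is an $\epsilon>0$, depending only on $G$, for which the thin part is never the whole space. Wang \cite{Wa} gave an explicit value, and Adeboye and Wei \cite{AW} turned it into a lower bound for the volume of a hyperbolic orbifold. Gelander \cite{Ge} showed that the proportion of the volume lying in the thin part tends to zero with $\epsilon$, uniformly over all lattices. The strongest result of this kind known to us is the \textit{effective Kazhdan--Margulis theorem} of Gelander, Levit and Margulis \cite{GLM}. It bounds the proportion by $C\epsilon^s$, and it is deduced from a convolution inequality for $\I^{-s}$ that holds for all discrete subgroups. The exponent $s$ given there is explicit, but it is less than $1$ and it tends to zero rapidly as the group grows. This leaves open the problem of finding the true exponent.

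We solve that problem for every $G$ as above. Let $\mathfrak a\subset\g$ be a maximal split abelian subalgebra, and let $m_\alpha$ be the multiplicity of a restricted root $\alpha$. Put
\begin{equation}\label{delta}
\delta(G):=\min_{0\neq H\in\mathfrak a}\ \frac{\sum_{\alpha>0}m_\alpha|\alpha(H)|}{\max_{\alpha}|\alpha(H)|}.
\end{equation}
A \textit{discrete random subgroup} is a Borel probability measure $\nu$ on the Chabauty space of discrete subgroups of $G$, on which $G$ acts by conjugation. We call $\nu$ \textit{stationary} if $\mu*\nu=\nu$ for every bi--$K$--invariant probability measure $\mu$ on $G$. By a theorem of Furstenberg \cite{Fu}, it is enough to ask this for one such $\mu$ that is absolutely continuous. Conjugation invariant measures are stationary, and a random conjugate of a lattice is the basic example.

\begin{theorem}\label{main}
For $s>0$ the following are equivalent.
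\begin{enumerate}
\item[(a)] $s<\delta(G)$.
\item[(b)] There are a compactly supported bi--$K$--invariant probability measure $\mu$ on $G$ and a constant $C$ such that, for every discrete subgroup $\Gamma$,
\begin{equation}\label{key}
\int_G\I(g\Gamma g^{-1})^{-s}\,d\mu(g)\le\frac12\,\I(\Gamma)^{-s}+C.
\end{equation}
\item[(c)] The integral $\int\I^{-s}\,d\nu$ is bounded uniformly over all stationary discrete random subgroups $\nu$.
\item[(d)] For every lattice $\Gamma$, the function $g\Gamma\mapsto\I(g\Gamma g^{-1})^{-s}$ is integrable on $G/\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
For simple $G$, the number $\delta(G)$ is half the dimension of the adjoint orbit of a highest root vector. It equals $n-1$ for $SO_o(n,1)$ and for $PSL(n,\mathbb R)$. The true exponent therefore grows with the group.
\end{remark}

Our plan comes from \cite{AW}, where an orbifold is replaced by the manifold $G/\Gamma$, discreteness is used only in a Zassenhaus neighborhood, and a curvature comparison supplies the estimate. There the comparison is applied to a ball. Here it is applied to the convex functions that measure the short elements of $\Gamma$. After a regularization, the Laplacian of such a function is almost as large as that of a Busemann function with the same gradient, and this produces the constant (\ref{delta}) without loss.

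Section~\ref{space} describes the curvature of $K\backslash G$ and computes $\delta(G)$. Section~\ref{short} reduces (\ref{key}) to an inequality for a single vector in an exterior power of $\g$. That inequality is established in Section~\ref{convex}, and Theorem~\ref{main} is proved in Section~\ref{volumes}. The last two sections treat manifolds and list values of the exponent.

\bigskip

The theorem gives the sharp exponent for the volume of the thin part.

\begin{corollary}\label{cor1}
For $0<s<\delta(G)$ there is a constant $C=C(G,s)$ such that, for every lattice $\Gamma$ and every $\epsilon>0$,
\[
\Vol[(G/\Gamma)_{<\epsilon}]\le C\epsilon^s\,\Vol[G/\Gamma].
\]
For $s>\delta(G)$ this is false, even if $C$ is allowed to depend on $\Gamma$.
\end{corollary}

For a Riemannian manifold $M$, let $M_{<\epsilon}$ be the set of points with injectivity radius less than $\epsilon$. A short loop may have a large rotational part, so this notion of thinness differs from the previous one. With the help of arithmeticity and a theorem of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR}, we show that it has the same exponent.

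\begin{corollary}\label{cor2}
Let $G$ be simple and $0<s<\delta(G)$. There is a constant $C=C(G,s)$ such that $\Vol[M_{<\epsilon}]\le C\epsilon^s\Vol[M]$ for every $\epsilon>0$ and every $M=K\backslash G/\Gamma$ with $\Gamma$ a torsion-free lattice. For $s>\delta(G)$ this is false.
\end{corollary}

\section{The Curvature of $K\backslash G$}\label{space}

The background for this section can be found in \cite{He}. Let $\g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition associated with $K$, take $\mathfrak a\subset\mathfrak p$, and let $B$ be the Killing form. We use the inner product for which $\mathfrak k$ and $\mathfrak p$ are orthogonal and which equals $-B$ on $\mathfrak k$ and $B$ on $\mathfrak p$. Write $N=\dim G$ and $\delta=\delta(G)$.

The adjoint action on $\g$ and on its exterior powers is written $w\mapsto gw$. Operator norms are denoted by $\|\cdot\|$, and $\|g\|:=\|\Ad g\|=\|\Ad g^{-1}\|$. The group $K$ acts orthogonally. For $P\in\mathfrak p$ the operator $\ad P$ is symmetric, and $\|\ad P\|\le|P|$ because $|P|^2=\tr\bigl((\ad P)^2\bigr)$.

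Extend the inner product to a right invariant metric on $G$. Give $\X:=K\backslash G$ the metric for which $G\to\X$ is a Riemannian submersion, and let $o$ be the identity coset. Then $\X$ is simply connected and nonpositively curved, and the geodesics through $Kg$ are the curves $t\mapsto K\exp(tP)g$ with $P\in\mathfrak p$.

For a tangent vector $v$, let $J_v$ be the nonnegative square root of $-R(\cdot,v)v$. The curvature tensor is parallel. Hence, in a parallel frame along the geodesic with initial velocity $v$, the Jacobi equation reads
\begin{equation}\label{jacobi}
Y''=J_v^2\,Y.
\end{equation}

\begin{lemma}\label{trace}
If $v$ is the initial velocity of $K\exp(tP)g$, then
\[
\|J_v\|=\|\ad P\|\le|v|\qquad\text{and}\qquad\tr J_v\ge\delta\,\|J_v\|.
\]
\end{lemma}

\begin{proof}
After applying an isometry we may assume that $g=e$ and $P=H\in\mathfrak a$. Then $J_v^2$ is the restriction of $(\ad H)^2$ to $\mathfrak p$. Apart from zeros, the eigenvalues of $J_v$ are the numbers $|\alpha(H)|$, $\alpha>0$, with multiplicities $m_\alpha$. The claims follow from (\ref{delta}).
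\end{proof}

Let $\mathfrak a^+$ be the open positive chamber and $2\rho=\sum_{\alpha>0}m_\alpha\alpha$. Each simple factor of $G$ has a highest root $\theta$. Its coroot $\theta^\vee$ lies in the closure of $\mathfrak a^+$, and $\theta(\theta^\vee)=2$.

\begin{lemma}\label{value}
The number $\delta$ is the minimum of $\rho(\theta^\vee)$ over the simple factors of $G$.
\end{lemma}

\begin{proof}
Fix $\theta$. Every other positive root $\alpha$ has $\alpha(\theta^\vee)\in\{0,1\}$. On the roots with value $1$, the map $\alpha\mapsto\theta-\alpha$ is the negative of the reflection in $\theta$, so it permutes them and preserves multiplicities. Thus $\sum_{\alpha(\theta^\vee)>0}m_\alpha\alpha$ is a multiple of $\theta$. Evaluation at $\theta^\vee$ shows that it equals $\rho(\theta^\vee)\theta$. It follows that
\[
2\rho(H)\ge\rho(\theta^\vee)\,\theta(H)
\]
on the closed chamber, with equality at $H=\theta^\vee$. The quotient in (\ref{delta}) is invariant under the Weyl group. On the closed chamber its numerator is $2\rho(H)$ and its denominator is the largest of the numbers $\theta(H)$. This proves the lemma.
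\end{proof}

Let $\g_j$ be the $j$--eigenspace of $\ad\theta^\vee$. A nonzero vector in the root space $\g_\theta=\g_2$ belongs to an $\mathfrak{sl}_2$--triple with neutral element $\theta^\vee$, so its centralizer has dimension $\dim\g_0+\dim\g_1$. Its orbit therefore has dimension $\dim\g_1+2\dim\g_2=2\rho(\theta^\vee)$, as stated in the introduction.

\section{Short Elements of Discrete Subgroups}\label{short}

\begin{definition}
A \textbf{commuting lattice} is a nonzero discrete additive subgroup $\Lambda\subset\g$ whose elements commute. The length of its shortest nonzero vector is $\ell(\Lambda)$. A \textbf{commuting $k$--vector}, $k\ge1$, is a nonzero product $X_1\wedge\dots\wedge X_k$ of commuting elements of $\g$.
\end{definition}

Both notions are preserved by $G$. The commutator argument of Zassenhaus \cite{Za} and Wang \cite{Wa} shows that the elements of $\Gamma$ near the identity generate a nilpotent group. We need only the elements whose size is comparable to $\I(\Gamma)$, and for these the argument gives commutativity.

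\begin{lemma}\label{zass}
For every $D\ge1$ there is an $\epsilon_0>0$ with the following property. If $\Gamma$ is discrete and $\I(\Gamma)<\epsilon_0$, there is a commuting lattice $\Lambda$ such that
\[
\I(g\Gamma g^{-1})=\ell(g\Lambda)\qquad\text{whenever }\|g\|\le D.
\]
\end{lemma}

\begin{proof}
Put $r=\I(\Gamma)$ and $\mathcal L=\exp^{-1}(\Gamma)$. The set $\mathcal L$ is closed, and its shortest nonzero vectors have length $r$. Let $S=\{X\in\mathcal L:|X|\le D^2r\}$.

Near the origin, the map $Z(X,Y)=\log(e^Xe^Ye^{-X}e^{-Y})$ is smooth and vanishes when $X=0$ or $Y=0$. So $|Z(X,Y)|\le C_1|X||Y|$ there, with $C_1$ depending only on $G$. Let $X,Y\in S$. If $\epsilon_0$ is small enough in terms of $D$, then $Z(X,Y)\in\mathcal L$ has length at most $C_1D^4r^2<r$, and so it is zero. Thus $\exp(e^{\ad X}Y)=\exp Y$. Since $\exp$ is injective near $0$, we get $e^{\ad X}Y=Y$. The operator $(e^{\ad X}-1)/\ad X$ is invertible for small $X$, so $[X,Y]=0$.

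The additive group $\Lambda$ generated by $S$ is therefore contained in $\mathcal L$. In particular it is discrete, so it is a commuting lattice.

Take $\epsilon_0<1/D$ and let $\|g\|\le D$. Then $\I(g\Gamma g^{-1})\le Dr<1$ is the least value of $|gX|$ on $\mathcal L\setminus\{0\}$. A vector attaining it has $|X|\le D^2r$, and hence lies in $\Lambda$.
\end{proof}

The shortest vector of $g\Lambda$ changes with $g$. We handle this with the method of Eskin, Margulis and Mozes \cite[Section 5]{EMM}, in a form close to that of Benoist and Quint \cite{BQ}. With the normalization below, the method does not lower the exponent.

\begin{prop}\label{lattices}
Let $s>0$, and let $\mu_0$ be a compactly supported probability measure on $G$ such that
\begin{equation}\label{vector}
\int_G|gw|^{-s/k}\,d\mu_0(g)\le\frac1{2N}\,|w|^{-s/k}
\end{equation}
for all $k$ and all commuting $k$--vectors $w$. Then some convolution power $\mu$ of $\mu_0$ satisfies
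\[
\int_G\ell(g\Lambda)^{-s}\,d\mu(g)\le\frac12\,\ell(\Lambda)^{-s}
\]
for every commuting lattice $\Lambda$.
\end{prop}

\begin{proof}
A subgroup $L\subset\Lambda$ is \textit{primitive} if it is the intersection of $\Lambda$ with a subspace. Let $|L|$ be its covolume in its span, which is the norm of the exterior product of a basis, and put $|\{0\}|=1$. If $L\vee L'$ denotes the smallest primitive subgroup containing $L$ and $L'$, then \cite[Lemma 5.6]{EMM}
\begin{equation}\label{submod}
|L\cap L'|\,|L\vee L'|\le|L|\,|L'|.
\end{equation}

Let $D_0$ be the maximum of $\|g\|$ on the support of $\mu_0$, and fix $A>D_0^{2N}$. Define
\[
f(\Lambda):=\max_L\ A^{k}|L|^{-1/k},
\]
where $L$ runs over the nonzero primitive subgroups and $k$ is the rank of $L$. The maximum exists because only finitely many $L$ have covolume below a given bound. Minkowski's inequality $\ell(L)\le\sqrt k\,|L|^{1/k}$ gives
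\begin{equation}\label{compare}
\ell(\Lambda)^{-1}\le f(\Lambda)\le\sqrt N A^N\,\ell(\Lambda)^{-1}.
\end{equation}

Fix $\Lambda$. An element $g$ in the support of $\mu_0$ changes each number $|L|^{-1/k}$ by a factor of at most $D_0$. The maximum defining $f(g\Lambda)$ is therefore attained at some $gL$ with
\[
A^k|L|^{-1/k}\ge D_0^{-2}f(\Lambda).
\]
Let $\mathcal C$ be the set of all $L$ satisfying this inequality. We claim that $\mathcal C$ is totally ordered by inclusion.

Put $F(L)=|L|\,f(\Lambda)^kA^{-k^2}$. Then $F(L)\ge1$ for every primitive $L$, including $\{0\}$, and $F(L)\le D_0^{2N}$ for $L\in\mathcal C$. Suppose that $L,L'\in\mathcal C$ have ranks $k,k'$ and that neither contains the other. The rank $j$ of $L\cap L'$ is smaller than $k$ and $k'$, so
\[
j^2+(k+k'-j)^2-k^2-k'^2=2(k-j)(k'-j)\ge2.
\]
By (\ref{submod}),
\[
1\le F(L\cap L')F(L\vee L')\le A^{-2}F(L)F(L')\le A^{-2}D_0^{4N}<1.
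\]
This contradiction proves the claim. In particular, $\mathcal C$ has at most $N$ elements.

Now (\ref{vector}) yields
\[
\int_Gf(g\Lambda)^s\,d\mu_0(g)\le\sum_{L\in\mathcal C}A^{ks}\int_G|gL|^{-s/k}\,d\mu_0(g)\le\frac12f(\Lambda)^s.
\]
This holds for every commuting lattice, so it can be iterated. By (\ref{compare}), the power $\mu=\mu_0^{*m}$ has the required property once $2^{m-1}\ge(\sqrt NA^N)^s$.
\end{proof}

\section{The Laplacian of a Convex Function}\label{convex}

In this section we prove (\ref{vector}) for every $s<\delta$. The Laplacian $\Delta$ is the trace of the Hessian.

\begin{definition}
A smooth function $b$ on $\X$ is \textbf{admissible} if it is convex and $|db(v)|\le\|J_v\|$ for every tangent vector $v$.
\end{definition}

Taking $v=\nabla b$ and using Lemma~\ref{trace}, we see that an admissible function satisfies
\begin{equation}\label{grad}
|\nabla b|\le1\qquad\text{and}\qquad\tr J_{\nabla b}\ge\delta\,|\nabla b|^2.
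\end{equation}
Our examples are logarithms of norms, whose convexity is familiar from the work of Kempf and Ness \cite{KN}.

\begin{lemma}\label{kempf}
There is a $c_0=c_0(G)>0$ such that, for every commuting $k$--vector $w$, the function
\[
b_w(Kg):=\frac1k\log|gw|
\]
is admissible and satisfies $\Delta b_w\ge c_0$.
\end{lemma}

\begin{proof}
Replacing $w$ by $gw$, it suffices to compute at $o$. Let $V$ be the abelian subalgebra determined by $w$, and let $\Pi$ be the orthogonal projection onto $V$. For $P\in\mathfrak p$,
\[
|\exp(tP)w|^2=|w|^2\det\bigl(\Pi\,e^{2t\ad P}|_V\bigr).
\]
Expanding the logarithm to second order gives
\[
db_w(P)=\frac1k\tr(\Pi\,\ad P\,\Pi),\qquad
\Hess b_w(P,P)=\frac2k\,\bigl|(1-\Pi)\,\ad P\,\Pi\bigr|_{HS}^2,
\]
where $|\cdot|_{HS}$ is the Hilbert--Schmidt norm. The first expression is at most $\|\ad P\|$ in absolute value and the second is nonnegative. So $b_w$ is admissible.

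The number $\Delta b_w(o)$ is a continuous function of $V$. If it were zero, $V$ would be invariant under $\ad\mathfrak p$. As $G$ has no compact factor, $\mathfrak p$ generates $\g$, and $V$ would be a nonzero abelian ideal. A semisimple Lie algebra has no such ideal. The abelian subalgebras of each dimension form a compact subset of a Grassmannian, so there is a uniform bound $c_0>0$.
\end{proof}

Convexity alone does not force $\Delta b\ge\tr J_{\nabla b}$, although Busemann functions satisfy this with equality. We recover the inequality, up to a small error, by passing to the Moreau--Yosida regularization \cite{Mo}. The estimate is the Jacobi field comparison that underlies G\"unther's theorem, with a convex function in place of the center of a ball.

\begin{prop}\label{regular}
Let $b$ be admissible and $T>0$. The function
\[
b_T(x):=\min_{y\in\X}\Bigl(b(y)+\frac{d(x,y)^2}{2T}\Bigr)
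\]
is smooth and satisfies
\[
b-\frac T2\le b_T\le b\qquad\text{and}\qquad\Delta b_T\ge\delta\,|\nabla b_T|^2-\frac NT.
\]
\end{prop}

\begin{proof}
The upper bound follows by taking $y=x$, and the lower bound from $b(y)\ge b(x)-d(x,y)$.

The function of $y$ being minimized is smooth and tends to infinity at infinity. Its Hessian is at least $1/T$, because $\X$ is simply connected and nonpositively curved. Hence it has exactly one critical point, which depends smoothly on $x$ by the implicit function theorem. Put $\gamma_y(t)=\exp_y(t\nabla b(y))$. The equation for the critical point is $x=\gamma_y(T)$. Thus $y\mapsto\gamma_y(T)$ is a diffeomorphism of $\X$, and $b_T$ is smooth. The first variation formula gives
\begin{equation}\label{gradT}
\nabla b_T(\gamma_y(T))=\gamma_y'(T).
\end{equation}
In particular $|\nabla b_T(x)|=|\nabla b(y)|$.

Fix $y$ and put $J=J_{\nabla b(y)}$. Varying $y$ in a direction $u$ produces a Jacobi field $Y$ along $\gamma_y$ with $Y(0)=u$ and $Y'(0)=\nabla_u\nabla b$. Differentiating (\ref{gradT}), we find $\nabla_{Y(T)}\nabla b_T=Y'(T)$. By (\ref{jacobi}),
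\begin{equation}\label{index}
\begin{aligned}
\Hess b_T(Y(T),Y(T))&=\langle Y'(T),Y(T)\rangle\\
&=\Hess b(u,u)+\int_0^T\bigl(|Y'|^2+|JY|^2\bigr)\,dt.
\end{aligned}
\end{equation}

Let $a\ge0$ and $q(t)=a\tanh(at)$, so that $q(0)=0$ and $q'=a^2-q^2$. Every smooth real function $z$ satisfies
\[
(qz^2)'=z'^2+a^2z^2-(z'-qz)^2\le z'^2+a^2z^2.
\]
Apply this to the coordinates of $Y$ in a parallel orthonormal frame of eigenvectors of $J$, and integrate. Since $b$ is convex, (\ref{index}) is at least $\langle J\tanh(TJ)Y(T),Y(T)\rangle$. The map $u\mapsto Y(T)$ is onto, so
\[
\Hess b_T\ge J\tanh(TJ)
\]
at $x$. Finally, $a\tanh(Ta)\ge a-1/T$ for $a\ge0$. Taking traces and using (\ref{grad}),
\[
\Delta b_T(x)\ge\tr J-\frac NT\ge\delta\,|\nabla b(y)|^2-\frac NT.\qedhere
\]
\end{proof}

To absorb the error $N/T$, we mix in a small multiple of the original function.

\begin{lemma}\label{super}
Let $0<s<\delta$. There are $T,\kappa>0$, depending only on $G$ and $s$, such that for every commuting $k$--vector $w$ some smooth function $\phi$ on $\X$ satisfies
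\[
e^{-sb_w}\le\phi\le e^{sT/2}e^{-sb_w}\qquad\text{and}\qquad\Delta\phi\le-\kappa\phi.
\]
\end{lemma}

\begin{proof}
Write $b=b_w$. For $0<\eta<s$ put $\sigma=s-\eta$, $h=\sigma b_T+\eta b$ and $\phi=e^{-h}$. The bounds on $\phi$ follow from Proposition~\ref{regular}. Let $a=|\nabla b_T|$. By the same proposition, Lemma~\ref{kempf} and (\ref{grad}),
\begin{align*}
\frac{\Delta\phi}{\phi}=|\nabla h|^2-\Delta h
&\le(\sigma a+\eta)^2-\sigma\delta a^2+\frac{\sigma N}T-\eta c_0\\
&\le\frac{\delta\eta^2}{\delta-\sigma}+\frac{\sigma N}{T}-\eta c_0\\
&\le\frac{\delta\eta^2}{\delta-s}+\frac{\delta N}T-\eta c_0.
\end{align*}
The second inequality is obtained by maximizing over $a$. Choose $\eta$ so that the first term of the last line is at most $\eta c_0/3$, and then $T$ so that the second is too. We may take $\kappa=\eta c_0/3$.
\end{proof}

\begin{prop}\label{contract}
For every $0<s<\delta$ there is a compactly supported bi--$K$--invariant probability measure $\mu_0$ on $G$ that satisfies (\ref{vector}) for all $k$ and all commuting $k$--vectors.
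\end{prop}

\begin{proof}
Let $p_t$ be the heat kernel of $\X$ based at $o$. It is a $K$--invariant probability density, and it is the increasing limit of the Dirichlet heat kernels of balls. With $\phi$ as in Lemma~\ref{super}, the function $e^{-\kappa t}\phi$ is a positive supersolution of the heat equation. The maximum principle on balls therefore gives $\int_\X p_t\,\phi\le e^{-\kappa t}\phi(o)$. Hence
\[
\int_\X p_t\,e^{-sb_w}\le e^{sT/2-\kappa t}\,|w|^{-s/k}.
\]
Choose $t$ with $e^{sT/2-\kappa t}\le1/(4N)$, and then a ball about $o$ that carries at least half of the mass of $p_t$. Neither choice depends on $w$. Restrict $p_t$ to this ball and normalize it to have mass one. The integrand is positive, so the integral at most doubles. Let $\mu_0$ be the left $K$--invariant lift of the resulting measure to $G$.
\end{proof}

\section{Volumes of Thin Parts}\label{volumes}

We begin with the lattice that shows that the exponent cannot be raised.

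\begin{prop}\label{sharp}
There are a torsion-free lattice $\Gamma$ in $G$ and a constant $c>0$ such that $\Vol[(G/\Gamma)_{<\epsilon}]\ge c\,\epsilon^{\delta}$ for all small $\epsilon$.
\end{prop}

\begin{proof}
The group $G$ has a $\mathbb Q$--form whose $\mathbb Q$--rank equals its real rank (see \cite{WM1}). After conjugating the form, we may assume that $\mathfrak a$ is the Lie algebra of a maximal $\mathbb Q$--split torus. The root spaces are then defined over $\mathbb Q$. Let $\Gamma$ be a torsion-free arithmetic lattice for this form. By Lemma~\ref{value}, there is a highest root $\theta$ with $\rho(\theta^\vee)=\delta$. Choose $0\ne X\in\g_\theta$ with $\exp X\in\Gamma$.

Let $U$ be the unipotent group determined by the positive roots, and let $\omega$ be a compact neighborhood of the identity in $U$. Put $\mathfrak S=K\exp(-\mathfrak a^+)\,\omega$. By the Siegel property \cite[\S15]{Bo}, only finitely many $\gamma\in\Gamma$ satisfy $\mathfrak S\gamma\cap\mathfrak S\ne\emptyset$. So the map $\mathfrak S\to G/\Gamma$ has bounded multiplicity.

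In the coordinates $g=k\exp(-H)u$, Haar measure is $e^{-2\rho(H)}\,dk\,dH\,du$. Since $U$ fixes $X$, we have $|gX|=e^{-\theta(H)}|X|$. Put $t=\log(|X|/\epsilon)$, which is positive for small $\epsilon$. Then
\begin{equation}\label{siegel}
\Vol[(G/\Gamma)_{<\epsilon}]\ge c'\int_{\{H\in\mathfrak a^+:\ \theta(H)>t\}}e^{-2\rho(H)}\,dH
\end{equation}
with $c'>0$ independent of $\epsilon$. The domain contains $\frac t2\theta^\vee+\mathfrak a^+$, and the integral over this set is a positive constant times $e^{-\delta t}$.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
(a)$\Rightarrow$(b). Take $\mu_0$ from Proposition~\ref{contract} and its power $\mu$ from Proposition~\ref{lattices}. Let $D$ be the maximum of $\|g\|$ on the support of $\mu$, and let $\epsilon_0$ be given by Lemma~\ref{zass}. If $\I(\Gamma)<\epsilon_0$, that lemma provides a commuting lattice $\Lambda$ with
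\[
\int_G\I(g\Gamma g^{-1})^{-s}\,d\mu(g)=\int_G\ell(g\Lambda)^{-s}\,d\mu(g)\le\frac12\ell(\Lambda)^{-s}=\frac12\I(\Gamma)^{-s}.
\]
Otherwise $\I(g\Gamma g^{-1})\ge\epsilon_0/D$ on the support of $\mu$. Thus (\ref{key}) holds with $C=(D/\epsilon_0)^s$.

(b)$\Rightarrow$(c). This step is standard; compare \cite{GLM}. Iterating (\ref{key}) gives
\[
\int_G\I(g\Gamma g^{-1})^{-s}\,d\mu^{*m}(g)\le2^{-m}\I(\Gamma)^{-s}+2C.
\]
If $\nu$ is stationary and $R>0$, it follows that
\[
\int\min(\I^{-s},R)\,d\nu\le\int\min(2^{-m}\I^{-s}+2C,\,R)\,d\nu.
\]
The function $\I^{-s}$ is finite on discrete subgroups. Letting $m\to\infty$ and then $R\to\infty$, we obtain $\int\I^{-s}\,d\nu\le2C$.

(c)$\Rightarrow$(d). The image of the normalized volume of $G/\Gamma$ under $g\Gamma\mapsto g\Gamma g^{-1}$ is conjugation invariant, hence stationary.

(d)$\Rightarrow$(a). For the lattice of Proposition~\ref{sharp}, the integral in (d) equals
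\[
s\int_0^\infty\epsilon^{-s-1}\Vol[(G/\Gamma)_{<\epsilon}]\,d\epsilon,
\]
which diverges when $s\ge\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Apply Markov's inequality to (c), with $\nu$ the law of a random conjugate of $\Gamma$. The last assertion follows from Proposition~\ref{sharp}.
\end{proof}

\section{Thin Parts of Manifolds}\label{manifolds}

This section proves Corollary~\ref{cor2}. Let $G$ be simple, let $\Gamma$ be a torsion-free lattice, and put $M=\X/\Gamma$. The submersion $G/\Gamma\to M$ multiplies all volumes by $\Vol[K]$. For small $\epsilon$ it maps $(G/\Gamma)_{<\epsilon}$ into $M_{<\epsilon}$, so Proposition~\ref{sharp} rules out $s>\delta$.

For the upper bound we may assume that $\epsilon$ is small. By Margulis' arithmeticity theorem \cite{Ma}, either $G$ has real rank one or $\Gamma$ is arithmetic. In the second case, let $d$ be the degree of the trace field. Then $\Gamma$ acts on a Lie algebra $\g\oplus\mathfrak c$ of dimension at most $Nd$, with integral characteristic polynomials, and its action on $\mathfrak c$ is orthogonal. If $M$ is noncompact, then $\mathfrak c=0$. For these facts see \cite[Chapter 5]{WM2}.

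If the point of $M$ represented by $x=Kg$ lies in $M_{<\epsilon}$, then some $\gamma\in\Gamma\setminus\{e\}$ moves $x$ by less than $2\epsilon$. The eigenvalues of $\gamma$ on $\g$ then have modulus at most $e^{2\epsilon}$.

\subsection{Noncompact Arithmetic Manifolds}

Only finitely many monic integral polynomials of degree $N$ have all their roots in the disc of radius $2$. So, for $\epsilon$ small in terms of $N$, the eigenvalues of $\gamma$ have modulus at most $1$. By Kronecker's theorem they are roots of unity. Hence $\gamma^m$ is a nontrivial unipotent element for some $m$ depending only on $N$.

Write $v=g\gamma^mg^{-1}=k\exp P$ with $P\in\mathfrak p$ and $|P|<2m\epsilon$. Since $\tr\Ad v=N$ and $\tr\ad P=0$,
\[
|\Ad v-1|_{HS}^2=\tr e^{2\ad P}-N=O(\epsilon^2).
\]
Thus $\I(g\Gamma g^{-1})=O(\epsilon)$, with a constant depending only on $G$, and Corollary~\ref{cor1} applies.

\subsection{Compact Arithmetic Manifolds}

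Here two known results suffice. Dobrowolski \cite{Do} proved that a nonzero algebraic integer of degree at most $q$ which is not a root of unity has logarithmic Mahler measure at least $c(\log3q)^{-3}$, for an absolute $c>0$. Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR} proved that there are $a,\epsilon_1,C>0$, depending only on $G$, with
\[
\Vol[M_{<\epsilon_1}]\le Ce^{-ad}\Vol[M].
\]

The element $\gamma$ is semisimple and has infinite order, so one of its eigenvalues is not a root of unity. Its characteristic polynomial on $\g\oplus\mathfrak c$ has logarithmic Mahler measure at most $2N\epsilon$. Therefore $M_{<\epsilon}$ is empty unless $3Nd\ge\exp\bigl((c/(2N\epsilon))^{1/3}\bigr)$, and in that case $e^{-ad}=O(\epsilon^s)$.

\subsection{Manifolds of Rank One}

This case follows from the classical description of the thin part, and it holds even with $s=\delta$. Let $n=\dim\X$, and rescale the metric so that $\|J_v\|=|v|$. For a unit vector $v$, the eigenvalues of $J=J_v$ on $v^\perp$ lie in $\{\frac12,1\}$ and have sum $\delta\le n-1$.

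For $E\subset\Gamma$, let $W_E(\epsilon)$ be the set of points of $\X$ moved less than $2\epsilon$ by a nontrivial element of $E$. By the Margulis lemma \cite{BGS}, there is an $\epsilon_2=\epsilon_2(G)$ such that, for $\epsilon\le\epsilon_2$, the set $M_{<\epsilon}$ is the disjoint union of the quotients $W_E(\epsilon)/E$. Here $E$ runs over the maximal elementary subgroups, up to conjugacy. Each $E$ preserves either a geodesic or all horospheres about a point at infinity.

It is enough to find, for each $\lambda\ge1$, an $E$--equivariant $\lambda$--Lipschitz homeomorphism of $\X$ with Jacobian at least $c\lambda^\delta$, where $c=c(G)>0$. Such a map sends $W_E(\epsilon_2/\lambda)$ into $W_E(\epsilon_2)$, whence
\[
\Vol[M_{<\epsilon_2/\lambda}]\le c^{-1}\lambda^{-\delta}\Vol[M].
\]

In the horospherical case, move every point a distance $\log\lambda$ away from the point at infinity. The differential is $\lambda^J$ in a parallel frame, with norm $\lambda$ and determinant $\lambda^\delta$.

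In the other case, move a point at distance $r$ from the geodesic radially to the distance $r'$ given by $\sinh r'=\lambda\sinh r$. The radial derivative is $\tanh r'/\tanh r\le\lambda$. By Jacobi field comparison, the shape operator of the tube of radius $r$ lies between $J\tanh(rJ)$ and $J\coth(rJ)\le\coth r$. So vectors tangent to the tubes are stretched by at most $\sinh r'/\sinh r=\lambda$.

The area element of the tube is comparable to $r^{n-2}$ for $r\le1$. For $r\ge1$ the same bounds show that its logarithmic derivative is $\delta+O(e^{-r})$. It is therefore comparable to $\tanh^{n-2}r\,\cosh^\delta r$ for all $r$, and the Jacobian is at least
\[
c\Bigl(\frac{\tanh r'}{\tanh r}\Bigr)^{n-1}\Bigl(\frac{\cosh r'}{\cosh r}\Bigr)^{\delta}\ge c\Bigl(\frac{\sinh r'}{\sinh r}\Bigr)^{\delta}=c\lambda^\delta.
\]
This completes the proof of Corollary~\ref{cor2}.

\section{Values of the Exponent}

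\subsection{Examples}

Lemma~\ref{value} and the root multiplicities in \cite{He} give the following values. For a product, $\delta$ is the minimum over the factors.

\begin{center}
\begin{tabular}{ll|ll}
$\g$ & $\delta$ & $\g$ & $\delta$\\ \hline
$\mathfrak{sl}(n,\mathbb R)$ & $n-1$ & $\mathfrak{so}(n,1)$ & $n-1$\\
$\mathfrak{sl}(n,\mathbb C)$ & $2n-2$ & $\mathfrak{so}(p,q)$, $p,q\ge2$ & $p+q-3$\\
$\mathfrak{sl}(n,\mathbb H)$ & $4n-4$ & $\mathfrak{su}(p,q)$ & $p+q-1$\\
$\mathfrak{sp}(2n,\mathbb R)$ & $n$ & $\mathfrak{sp}(p,q)$ & $2p+2q-1$
\end{tabular}
\end{center}

The split forms of $G_2,F_4,E_6,E_7,E_8$ have $\delta=3,8,11,17,29$, respectively. The isometry group of the octonionic hyperbolic plane has $\delta=11$.

\subsection{The Endpoint}

By Theorem~\ref{main}, the convolution inequality (\ref{key}) fails at $s=\delta$ for every $G$. The volume estimate of Corollary~\ref{cor1} can fail there as well. For $G=SL(3,\mathbb R)$ we have $2\rho=2\theta$ and $\delta=2$, and the integral in (\ref{siegel}) is comparable to $\epsilon^2\log(1/\epsilon)$.

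In general, Corollary~\ref{cor1} and Proposition~\ref{sharp} show that
\[
\sup_\Gamma\frac{\Vol[(G/\Gamma)_{<\epsilon}]}{\Vol[G/\Gamma]}=\epsilon^{\delta(G)+o(1)}\qquad(\epsilon\to0),
\]
where the supremum is taken over all lattices. We have not determined the lower order factor.

\begin{thebibliography}{99}

\bibitem{AW} I. Adeboye and G. Wei, \textit{On volumes of hyperbolic orbifolds}, Algebr. Geom. Topol. 12 (2012), 215--233.

\bibitem{BGS} W. Ballmann, M. Gromov and V. Schroeder, \textit{Manifolds of nonpositive curvature}, Birkh\"auser, 1985.

\bibitem{BQ} Y. Benoist and J.-F. Quint, \textit{Random walks on finite volume homogeneous spaces}, Invent. Math. 187 (2012), 37--59.

\bibitem{Bo} A. Borel, \textit{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem{Do} E. Dobrowolski, \textit{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979), 391--401.

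\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \textit{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.

\bibitem{FHR} M. Fr\k{a}czyk, S. Hurtado and J. Raimbault, \textit{Topological complexity of arithmetic locally symmetric spaces}, arXiv preprint, 2022.

\bibitem{Fu} H. Furstenberg, \textit{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{Ge} T. Gelander, \textit{Kazhdan--Margulis theorem for invariant random subgroups}, Adv. Math. 327 (2018), 47--51.

\bibitem{GLM} T. Gelander, A. Levit and G. Margulis, \textit{Effective discreteness radius of stabilizers for stationary actions}, Michigan Math. J. 72 (2022), 389--438.

\bibitem{He} S. Helgason, \textit{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{KM} D. Kazhdan and G. Margulis, \textit{A proof of Selberg's hypothesis}, Mat. Sb. 75 (1968), 163--168.

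\bibitem{KN} G. Kempf and L. Ness, \textit{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{Ma} G. Margulis, \textit{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Mo} J.-J. Moreau, \textit{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France 93 (1965), 273--299.

\bibitem{Wa} H. C. Wang, \textit{Discrete nilpotent subgroups of Lie groups}, J. Differential Geom. 3 (1969), 481--492.

\bibitem{WM1} D. Witte Morris, \textit{Real representations of semisimple algebraic groups have $\mathbb Q$--forms}, in: Algebraic groups and arithmetic, Tata Inst. Fund. Res., 2004, 469--490.

\bibitem{WM2} D. Witte Morris, \textit{Introduction to arithmetic groups}, Deductive Press, 2015.

\bibitem{Za} H. Zassenhaus, \textit{Beweis eines Satzes \"uber diskrete Gruppen}, Abh. Math. Sem. Univ. Hamburg 12 (1938), 289--312.

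\end{thebibliography}

\end{document}
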